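\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\def\proof{\noindent{\sc Proof. }}
\def\QED{\mbox{}\hfill{\small\fbox{}}\par}
\def\Zm{{\mathbb Z}}
\def\Rm{{\mathbb R}}
\def\Tm{{\mathbb T}}
\def\lto{\longrightarrow}
\def\lmto{\longmapsto}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\vs}{\par\vspace{.2cm}\noindent}

\title[Forced Burgers equation on the circle]{A short proof of the convergence to periodic states
for the forced Burgers equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bernard: on the circle, every entropy
solution of the inviscid Burgers equation with time-periodic forcing approaches
a time-periodic solution, with a period given by the rotation number.
The proof rests on one inequality, obtained by cutting and pasting a single
minimizing curve. This inequality covers both rational and irrational rotation numbers.
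\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Tm=\Rm/\Zm$. For $x$ in $\Rm$ or in $\Tm$, the distance from $x$ to the
integers is written $|x|_{\Tm}$. If $f$ depends on $(t,x)$, then $f_t$ stands
for $f(t,\cdot)$, never for a derivative.

\subsection{}\label{Hhyp}
We are given a Hamiltonian $H(t,x,p):\Rm\times\Tm\times\Rm\lto\Rm$ with the
following properties.\\
$i.$ It is of class $C^2$, and $H(t+1,x,p)=H(t,x,p)$.\\
$ii.$ The derivative $\partial_{pp}H$ is positive everywhere.\\
$iii.$ For each $(t,x)$, the ratio $H(t,x,p)/|p|$ tends to $\infty$ with $|p|$.\\
$iv.$ The trajectories of the vector field $(\partial_pH,-\partial_xH)$ exist for all times.

\subsection{}\label{entropy}
Our subject is the conservation law
\begin{equation}\tag{$B$}
\partial_t y+\partial_x\big(H(t,x,y)\big)=0,
\end{equation}
which is the forced Burgers equation when $H$ is the sum of $p^2/2$ and of a
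potential. A function $y$ on $]t_0,\infty[\times\Tm$ is an \emph{entropy solution}
if $t\lmto y_t$ is continuous with values in $L^1(\Tm)$, if $(B)$ holds in the
sense of distributions, and if for each $s>t_0$ there is a constant $\kappa$ such
that Oleinik's inequality
$$
y_t(x+\delta)-y_t(x)\leq\kappa\delta
$$
holds for all $t\geq s$, $x\in\Tm$ and $\delta>0$. We allow $t_0=-\infty$, and we
need no assumption at the initial time. The average $c=\int_{\Tm}y_t\,dx$ does not depend on $t$.

\subsection{}
Solutions of period $1$ exist for every average \cite{JKM,WE}, but other
solutions need not approach them \cite{FM}. The correct period is determined by
the rotation number $\rho(c)$ of the action-minimizing curves, which we construct
in \ref{rotation}. Let $T(c)$ be the denominator of $\rho(c)$ in lowest terms if
this number is rational, and let $T(c)=1$ otherwise.
We shall prove the following result of Bernard \cite[Theorems 1.9 and 1.14]{B}.

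\subsection{}\label{main}
\textsc{Theorem }
\begin{itshape}
Let $y$ be an entropy solution of $(B)$ with average $c$, and let $T=T(c)$.
Then $(B)$ has an entropy solution $\omega$ on $\Rm\times\Tm$, of period $T$ in
time, such that, for every $t$,
$$
\lim_{n\to\infty}\|y_{t+nT}-\omega_t\|_{L^1}=0.
$$
\end{itshape}

\subsection{}\label{main2}
The theorem has a version for the time-one map of $(B)$, extended to an operator
$E$ on $L^1(\Tm)$ by the Lax-Oleinik formula, see \ref{proof2}.
For a function $f$ satisfying Oleinik's inequality, let $\Gamma(f)$ be the closed curve
obtained from the graph of $f$ by filling the jumps with vertical segments.
We write $d_H(f,g)$ for the Hausdorff distance between $\Gamma(f)$ and $\Gamma(g)$.
\vs
\textsc{Theorem }
\begin{itshape}
If $y\in L^1(\Tm)$ has average $c$, then the sequence $E^{nT(c)}(y)$ converges,
in $L^1$ and for $d_H$, to a fixed point of $E^{T(c)}$ which satisfies Oleinik's inequality.
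\end{itshape}

\subsection{}
The case where $H$ depends only on $p$ goes back to Lax \cite{Lax}, and the
autonomous case to Roquejoffre \cite{R1} and Fathi \cite{F3}.
In \cite{B}, both theorems are deduced from the convergence of the iterates of the
Lax-Oleinik operator. That convergence was proved by Roquejoffre \cite{R2} for
rational rotation numbers, and by Bernard \cite{Be} in general.
It fails in higher dimension, see Charfi \cite{Ch}.

The simplest earlier proof that we know is due to Bernard and Roquejoffre \cite{BR}.
They pass to $\omega$-limit solutions, build an invariant set of calibrated curves,
apply Fathi's differentiability theorem on this set, and prove that it is a
uniqueness set. They then describe its dynamics by Poincar\'e's theory, with a
change of variables in the rational case and a study of the gaps in the
irrational case. None of these steps is needed below.

\subsection{}
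Let $u_n$ be the iterates of a function under the normalized Lax-Oleinik operator.
We prove directly that, for every integer $q$,
\begin{equation}\label{key}
d(q):=\lim_{n\to\infty}\|u_{n+q}-u_n\|_{\infty}\leq 8K\,|q\rho|_{\Tm}^2,
\end{equation}
where $K$ is a constant of semi-concavity. To do so, we take a curve which is
optimal for $u_n$, and we repeat or delete a piece of duration $|q|$ which is almost closed.
If $\rho$ is rational, (\ref{key}) says that $d(T)=0$. If $\rho$ is irrational, it
gives $d(1)=0$, because $d$ is subadditive and the bound is quadratic.

We have not seen (\ref{key}) in earlier work, but its ingredients are known.
The crossing lemma \ref{cross} and the bound \ref{rotation} belong to
Aubry-Mather theory \cite{AL,Ba}. The monotonicity of a difference of two solutions
along an optimal curve is central in \cite{R2,BR}.
The idea that a small jump has a quadratic cost, so that many small jumps are
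cheap, appears in Mather's study of the quotient Aubry set \cite{M93,M03}.

\subsection{}
Section \ref{V} contains the proof of (\ref{key}) and of the convergence of
$u_{nT}$. From the calculus of variations, it uses only the theorem stated in \ref{tonelli}.
Section \ref{E} is the classical translation to entropy solutions, which we write
out so that nothing depends on \cite{B}.

\section{Minimizing curves and the Lax-Oleinik operator}\label{V}

The average $c$ is fixed from now on, and constants may depend on $H$ and $c$.
Paragraphs \ref{tonelli} to \ref{rotation} are standard. The new argument
occupies \ref{return} to \ref{mainu}.

\subsection{}\label{tonelli}
Let $L(t,x,v)=\sup_p\big(pv-H(t,x,p)\big)$, a $C^2$ function. The \emph{action} of an
absolutely continuous curve $\gamma:[s,t]\lto\Tm$ is
$$
\int_s^t L(\sigma,\gamma(\sigma),\dot\gamma(\sigma))-c\dot\gamma(\sigma)\,d\sigma .
$$
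We denote by $A_{s,t}(x,x')$ the infimum of the actions of all curves going from $x$
to $x'$, and we call \emph{minimizer} a curve which achieves it. Restrictions of
minimizers, and their translates by an integer time, are minimizers.
Under the hypotheses \ref{Hhyp}, we have the following, see \cite{M91}.
\vs
\textsc{Theorem (Tonelli, Mather) }
\begin{itshape}
The infimum $A_{s,t}(x,x')$ is always achieved. Minimizers are $C^2$ solutions of
the Euler-Lagrange equation, hence they are determined by their position and velocity at one time.
For each $\tau>0$, the minimizers defined on intervals of length $\tau$ have uniformly bounded velocities.
\end{itshape}

\subsection{}\label{LO}
The Lax-Oleinik operators act on $C(\Tm,\Rm)$ by
$$
V_{s,t}u(x')=\min_x\big(u(x)+A_{s,t}(x,x')\big).
$$
They commute with the addition of constants, do not increase uniform distances,
and satisfy $V_{t,t'}\circ V_{s,t}=V_{s,t'}$ and $V_{s+1,t+1}=V_{s,t}$.
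We set $A=A_{0,1}$ and $V=V_{0,1}$.

A continuous function $f$ on $\Tm$ is \emph{$K$-semi-concave} if
$$
f(x+\delta)+f(x-\delta)-2f(x)\leq K\delta^2
$$
for all $x$ and $\delta$, or equivalently if $f''\leq K$ as a distribution.
By periodicity, it suffices to consider $|\delta|\leq 1/2$.
Let us move one endpoint of a minimizer by $\pm\delta$, by adding to it an affine
function of time. Since velocities are bounded, Taylor's formula shows that
$A_{s,s+\tau}$ is Lipschitz and semi-concave in each variable, with a constant
independent of $s$. Let $K$ be such a constant for $\tau=1$.
Both properties pass to minima, so $V_{s,t}u$ is $K$-Lipschitz and
$K$-semi-concave for all $u$, as soon as $t\geq s+1$.

\subsection{}\label{reduced}
The map $u\lmto Vu-Vu(0)$ is continuous and preserves the compact convex set of
$K$-Lipschitz functions vanishing at $0$. By Schauder's theorem, there is a
function $\varphi$ such that $V\varphi-\varphi$ is constant; this is the weak KAM
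theorem, see \cite{F1,JKM}. Adding a constant to $H$ changes neither $(B)$ nor the
minimizers, so we assume that $V\varphi=\varphi$. Then
$$
\tilde A(x,x'):=\varphi(x)+A(x,x')-\varphi(x')
$$
is non-negative, and $2K$-semi-concave in $x$. Dropping the non-negative term
$\tilde A(x-\delta,x')$ from the inequality of semi-concavity, we get
\begin{equation}\label{jump}
\tilde A(z,x')\leq 2\tilde A(x,x')+2K|z-x|_{\Tm}^2
\qquad\text{for all }x,x',z\in\Tm.
\end{equation}

\subsection{}\label{cross}
In this paragraph and the next two, minimizers are lifted to $\Rm$.
\vs
\textsc{Lemma }
\begin{itshape}
Let $\gamma$ and $\eta$ be minimizers on $[a,b]$. If $\gamma-\eta$ is not constant,
there is at most one time in $]a,b[$ at which it is an integer.
\end{itshape}
\vs
\proof
Suppose that the curves meet in $\Tm$ at two interior times $s<t$. They have the same
action on $[s,t]$, so replacing $\gamma$ by $\eta$ on this interval produces a
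minimizer. As this minimizer is $C^2$, we have $\dot\gamma(s)=\dot\eta(s)$, and
the two curves coincide in $\Tm$.
\QED

\subsection{}\label{rotation}
\textsc{Lemma }
\begin{itshape}
There is a real number $\rho=\rho(c)$ such that
$|\gamma(n)-\gamma(0)-n\rho|\leq 2$ for every integer $n\geq1$ and every minimizer $\gamma$ on $[0,n]$.
\end{itshape}
\vs
\proof
Let $D_n^+$ and $D_n^-$ be the supremum and the infimum of $\gamma(n)-\gamma(0)$ over
these minimizers. By \ref{cross}, the difference of two of them maps $]0,n[$ onto an
interval containing at most one integer, so $D_n^+-D_n^-\leq2$.
The sequence $D_n^+$ is subadditive and $D_n^-$ is superadditive. By Fekete's lemma,
$D_n^\pm/n$ have a common limit $\rho=\inf D_n^+/n=\sup D_n^-/n$.
Hence $n\rho\in[D_n^-,D_n^+]$.
\QED
\vs
This is the number $\rho(c)$ of \cite{B}, since the calibrated curves which define it there are minimizers.

\subsection{}\label{return}
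On average, a minimizer comes back after time $q$ as closely as the rotation of angle $\rho$ does.
Given integers $q\neq0$ and $n>2|q|$, we set
$$
k=|q|,\qquad J=\{k,\dots,n-k-1\},\qquad N=\#J=n-2k.
$$
\textsc{Lemma }
\begin{itshape}
Every minimizer $\gamma$ on $[0,n]$ satisfies
$$
\frac1N\sum_{j\in J}|\gamma(j+q)-\gamma(j)|_{\Tm}\leq|q\rho|_{\Tm}+\frac{8k}N .
$$
\end{itshape}
\proof
Let $m$ be an integer nearest to $q\rho$. By \ref{cross}, the function
$\delta(t)=\gamma(t+q)-\gamma(t)-m$ changes sign at most once on $[k,n-k]$.
So $J$ splits into at most two intervals $I$ on which
$\sum_I|\delta(j)|=|\sum_I\delta(j)|$. We have
$$
\delta(j)=(q\rho-m)+r_{j+q}-r_j,\qquad\text{where } r_j=\gamma(j)-\gamma(0)-j\rho\in[-2,2].
$$
In the sum over $I$, all but at most $2k$ of the terms $r_j$ cancel. Thus
$\sum_I|\delta(j)|\leq\#I\,|q\rho|_{\Tm}+4k$, and we add these bounds.
\QED

\subsection{}\label{estimate}
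Let $u\in C(\Tm,\Rm)$ and $u_n=V^nu$. For each $q\in\Zm$, the sequence
$\|u_{n+q}-u_n\|_\infty$, $n\geq|q|$, is non-increasing. Let $d(q)$ be its limit.
\vs
\textsc{Proposition }
\begin{itshape}
We have $d(q)\leq8K|q\rho|_{\Tm}^2$ for all $q\in\Zm$.
\end{itshape}
\vs
\proof
We may assume that $q\neq0$, and we keep the notation of \ref{return}.
The functions $w_n=u_n-\varphi$ are bounded by $M=\|w_0\|_\infty$, and
$$
w_{n+1}(x')=\min_x\big(w_n(x)+\tilde A(x,x')\big).
$$
Fix $n>2k$ and $x\in\Tm$. Let $\gamma$ be a minimizer on $[0,n]$, ending at $x$, which
achieves the minimum $u_n(x)=V_{0,n}u(x)$. Set $x_j=\gamma(j)$ and $e_j=w_j(x_j)$.
Each initial piece of $\gamma$ is optimal too, so
$$
e_{j+1}-e_j=\tilde A(x_j,x_{j+1})\geq0 .
$$
For $j\in J$, the chain
$$
x_0,\dots,x_{j+q},\;x_{j+1},\dots,x_n
$$
reaches $x$ in $n+q$ steps. Therefore
$$
w_{n+q}(x)\leq e_{j+q}+\tilde A(x_{j+q},x_{j+1})+(e_n-e_{j+1}).
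$$
We subtract $w_n(x)=e_n$, and we apply (\ref{jump}) to compare
$\tilde A(x_{j+q},x_{j+1})$ with $\tilde A(x_j,x_{j+1})$:
\begin{align*}
u_{n+q}(x)-u_n(x)&\leq(e_{j+q}-e_j)+(e_{j+1}-e_j)+2K|x_{j+q}-x_j|_{\Tm}^2\\
&\leq2(e_{j+k}-e_j)+2K|x_{j+q}-x_j|_{\Tm}^2 .
\end{align*}
It remains to choose $j$. The non-negative numbers $e_{j+k}-e_j$, $j\in J$, have sum at most
$k(e_n-e_0)\leq2kM$. The mean of the numbers $|x_{j+q}-x_j|_{\Tm}$ is bounded in \ref{return}.
In each of these two families, fewer than half of the terms exceed twice the mean.
So there is an index $j$ for which neither does, and
$$
u_{n+q}(x)-u_n(x)\leq\frac{8kM}N+8K\Big(|q\rho|_{\Tm}+\frac{8k}N\Big)^2 .
$$
The right hand side does not depend on $x$, and tends to $8K|q\rho|_{\Tm}^2$ as $n\to\infty$.
The same inequality for the pair $(n+q,-q)$ in place of $(n,q)$ bounds $u_n-u_{n+q}$.
\QED

\subsection{}\label{mainu}
\textsc{Theorem }
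\begin{itshape}
Let $T=T(c)$ and $u\in C(\Tm,\Rm)$. The sequence $V^{nT}u$ has a uniform limit
$\psi$, and $V^T\psi=\psi$.
\end{itshape}
\vs
\proof
We claim that $d(T)=0$. If $\rho$ is rational, this is the case $q=T$ of \ref{estimate}.
If $\rho$ is irrational, we can choose $q$ so that $\theta=|q\rho|_{\Tm}$ is positive and
as small as we wish. The points $mq\rho$, $0\leq m\leq1/\theta$, are $\theta$-dense in
$\Tm$, so $|(1-mq)\rho|_{\Tm}\leq\theta$ for one of these integers $m$.
The triangle inequality makes $d$ subadditive, hence
$$
d(1)\leq m\,d(q)+d(1-mq)\leq8K(\theta+\theta^2),
$$
and the claim follows.

The functions $u_{nT}$, $n\geq1$, are uniformly bounded and $K$-Lipschitz, so they have a
cluster point $\psi$. Since $d(T)=0$, we have $V^T\psi=\psi$.
The sequence $\|u_{nT}-\psi\|_\infty$ is then non-increasing, so it tends to $0$.
\QED

\section{Entropy solutions}\label{E}

We now differentiate Theorem \ref{mainu} with respect to $x$. Nothing in this section is new.

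\subsection{}\label{formula}
The link between the two problems is the formula of Lax and Oleinik. For
completeness, we recall its proof by regularization, in the manner of Douglis and Kruzhkov.
\vs
\textsc{Proposition }
\begin{itshape}
Let $y$ be an entropy solution on $]t_0,\infty[\times\Tm$ with average $c$, let $s>t_0$,
and let $u$ be a primitive of $y_s-c$. Then $y_t=c+\partial_xV_{s,t}u$ for all $t>s$.
\end{itshape}
\vs
\proof
Oleinik's inequality bounds $y$ on $[s,\infty[\times\Tm$. By $(B)$, the function
$U_t=u-\int_s^tH(\sigma,\cdot,y_\sigma)\,d\sigma$ satisfies $\partial_xU_t=y_t-c$.
Let us show that $U_t=V_{s,t}u$.

We denote by an exponent $\epsilon$ the convolution in $x$ with a smooth probability density
supported in $[-\epsilon,\epsilon]$. Then $U^\epsilon$ is $C^1$. The remainder
$R_\epsilon=\big(H(\cdot,\cdot,y)\big)^\epsilon-H(\cdot,\cdot,y^\epsilon)$
tends to $0$ in $L^1([s,t]\times\Tm)$, and $R_\epsilon\geq-C\epsilon$ by Jensen's inequality.
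Along any curve $\gamma$,
$$
\frac{d}{d\sigma}U^\epsilon(\sigma,\gamma)
=(y^\epsilon-c)\dot\gamma-H(\sigma,\gamma,y^\epsilon)-R_\epsilon
\leq L(\sigma,\gamma,\dot\gamma)-c\dot\gamma-R_\epsilon .
$$
Integrating and letting $\epsilon\to0$, we get $U_t\leq V_{s,t}u$.

The inequality above is an equality along the trajectories of
$b=\partial_pH(\sigma,x,y^\epsilon)$. If $\gamma_x$ is the trajectory with $\gamma_x(t)=x$, it follows that
$$
V_{s,t}U_s^\epsilon(x)-U_t^\epsilon(x)\leq\int_s^tR_\epsilon(\sigma,\gamma_x(\sigma))\,d\sigma .
$$
Since $\partial_xy^\epsilon\leq\kappa$ and $\partial_{pp}H>0$, we have $\partial_xb\leq C$
uniformly in $\epsilon$. The diffeomorphism $x\lmto\gamma_x(\sigma)$ of $\Tm$ thus has
derivative at least $e^{-C(t-s)}$, and the integral in $x$ of the right hand side is at most
$e^{C(t-s)}\|R_\epsilon\|_{L^1}$. In the limit, $\int_{\Tm}(V_{s,t}u-U_t)\,dx\leq0$,
which forces $U_t=V_{s,t}u$.
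\QED

\subsection{}\label{deriv}
\textsc{Lemma }
\begin{itshape}
If $f$ and $g$ are $K$-semi-concave on $\Tm$, then
$$
\|f'-g'\|_{L^1}^2\leq4K\|f-g\|_\infty
\qquad\text{and}\qquad
d_H(f',g')\leq(K+2)\|f'-g'\|_{L^1}^{1/2}.
$$
\end{itshape}
\proof
The measures $f''$ and $g''$ have integral zero and are bounded above by $K$, so each has
total variation at most $2K$. The first inequality follows from
$\int(f'-g')^2=-\int(f-g)(f''-g'')$.

For the second, let $\epsilon^2=\|f'-g'\|_{L^1}>0$ and $(x,p)\in\Gamma(f')$.
We have $f'\geq p-K\epsilon$ on $]x-\epsilon,x[$ and $f'\leq p+K\epsilon$ on $]x,x+\epsilon[$.
Each of these intervals contains a point where $|f'-g'|\leq\epsilon$.
The arc of $\Gamma(g')$ between these two points must meet the band of heights
$[p-(K+1)\epsilon,\,p+(K+1)\epsilon]$, so it passes within $(K+2)\epsilon$ of $(x,p)$.
The roles of $f$ and $g$ are symmetric.
\QED

\subsection{}\label{proof1}
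Let us prove Theorem \ref{main}. After an integer translation of time, we can assume that
$t_0<0$. We take a primitive $u$ of $y_0-c$, and the limit $\psi$ given by \ref{mainu}.
The family $\psi_t=V_{0,t}\psi$, $t\geq1$, consists of $K$-semi-concave functions and has period $T$.
We extend it periodically to $t\in\Rm$, and we set $\omega_t=c+\partial_x\psi_t$, taking right derivatives.
For $t\geq1$, \ref{formula} gives $y_{t+nT}=c+\partial_xV_{0,t}(V^{nT}u)$. Hence, by \ref{deriv},
$$
\|y_{t+nT}-\omega_t\|_{L^1}^2\leq4K\|V^{nT}u-\psi\|_\infty\lto0 .
$$
This convergence is uniform in $t\geq1$, and it extends to each real $t$ by the periodicity of $\omega$.
As a consequence, $t\lmto\omega_t$ is continuous in $L^1$. The functions $y(\cdot+nT,\cdot)$ are uniformly
bounded solutions of $(B)$ on $]1,\infty[\times\Tm$. So $\omega$ solves $(B)$ in the sense of
distributions there, and then on $\Rm\times\Tm$ by periodicity.
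Finally, $\omega$ satisfies Oleinik's inequality with $\kappa=K$.
\QED

\subsection{}\label{proof2}
We finish with Theorem \ref{main2}. For $y\in L^1(\Tm)$ with average $c$, the operator $E$ is defined by
$$
E(y)=c+\partial_xVu,
$$
where $u$ is a primitive of $y-c$. This agrees with the operator of \cite{B}.
Then $E^{nT}(y)=c+\partial_xV^{nT}u$. By \ref{mainu} and \ref{deriv}, this sequence converges
to $l=c+\psi'$ in $L^1$ and for $d_H$. We have $E^T(l)=l$ because $V^T\psi=\psi$, and
$l$ satisfies Oleinik's inequality because $\psi$ is $K$-semi-concave.
\QED

\begin{thebibliography}{99}

\bibitem{AL} S. Aubry, P. Y. Le Daeron,
The discrete Frenkel-Kontorova model and its extensions I,
\textit{Physica D} \textbf{8} (1983), 381--422.

\bibitem{Ba} V. Bangert,
Mather sets for twist maps and geodesics on tori,
\textit{Dynamics Reported} \textbf{1} (1988), 1--56.

\bibitem{Be} P. Bernard,
Connecting orbits of time dependent Lagrangian systems,
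\textit{Ann. Inst. Fourier} \textbf{52} (2002), 1533--1568.

\bibitem{B} P. Bernard,
The asymptotic behavior of solutions of forced Burgers equation on the circle,
arXiv preprint, March 2003.

\bibitem{BR} P. Bernard, J.-M. Roquejoffre,
Convergence to time-periodic solutions in time-periodic Hamilton-Jacobi equations on the circle,
\textit{Comm. Partial Differential Equations} \textbf{29} (2004), 457--469; arXiv:math/0303351.

\bibitem{Ch} S. Charfi,
A smooth, recurrent, non-periodic viscosity solution of the Hamilton-Jacobi equation,
arXiv:2505.08700.

\bibitem{WE} W. E,
Aubry-Mather theory and periodic solutions of the forced Burgers equation,
\textit{Comm. Pure Appl. Math.} \textbf{52} (1999), 811--828.

\bibitem{F1} A. Fathi,
Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens,
\textit{C. R. Acad. Sci. Paris} \textbf{324} (1997), 1043--1046.

\bibitem{F3} A. Fathi,
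Sur la convergence du semi-groupe de Lax-Oleinik,
\textit{C. R. Acad. Sci. Paris} \textbf{327} (1998), 267--270.

\bibitem{FM} A. Fathi, J. N. Mather,
Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case,
\textit{Bull. Soc. Math. France} \textbf{128} (2000), 473--483.

\bibitem{JKM} H. R. Jauslin, H. O. Kreiss, J. Moser,
On the forced Burgers equation with periodic boundary conditions,
\textit{Proc. Sympos. Pure Math.} \textbf{65} (1999), 133--153.

\bibitem{Lax} P. D. Lax,
Hyperbolic systems of conservation laws II,
\textit{Comm. Pure Appl. Math.} \textbf{10} (1957), 537--566.

\bibitem{M91} J. N. Mather,
Action minimizing invariant measures for positive definite Lagrangian systems,
\textit{Math. Z.} \textbf{207} (1991), 169--207.

\bibitem{M93} J. N. Mather,
Variational construction of connecting orbits,
\textit{Ann. Inst. Fourier} \textbf{43} (1993), 1349--1386.

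\bibitem{M03} J. N. Mather,
Total disconnectedness of the quotient Aubry set in low dimensions,
\textit{Comm. Pure Appl. Math.} \textbf{56} (2003), 1178--1183.

\bibitem{R1} J.-M. Roquejoffre,
Comportement asymptotique des solutions d'\'equations de Hamilton-Jacobi monodimensionnelles,
\textit{C. R. Acad. Sci. Paris} \textbf{326} (1998), 185--189.

\bibitem{R2} J.-M. Roquejoffre,
Convergence to steady states or periodic solutions in a class of Hamilton-Jacobi equations,
\textit{J. Math. Pures Appl.} \textbf{80} (2001), 85--104.

\end{thebibliography}

\end{document}
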